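\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Gbf}{\mathbf{\Gamma}}
\newcommand{\Id}{\mathbf{Id}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\title[Exchangeable Feller processes on weighted hypergraphs]{Exchangeable Feller processes on weighted graphs and hypergraphs: a canonical L\'evy--It\^o representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

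\begin{document}

\begin{abstract}
We give a L\'evy--It\^o representation for exchangeable Feller processes on countable $k$-uniform hypergraphs with edge weights in a compact subset of $\R^d$.
If the polynomials in the weights spanned by $2k$ vertices lie in the domain of the generator, then the process solves a stochastic differential equation in which every set of at most $k$ vertices carries its own Brownian and Poisson noise.
The drift, covariances, and L\'evy measures are uniquely determined by the process.
The hypothesis cannot be omitted, but it is automatic when there are finitely many weights.
In that case we obtain a bijection between processes and their L\'evy measures, which sharpens Crane's theorem for graphs and corrects its vertex term.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Fix an integer $k\geq1$ and a nonempty compact set $S\subset\R^d$.
An {\em edge} is a $k$-element subset of $\N=\{1,2,\ldots\}$, and a {\em weighted hypergraph} is a family $G=(G^e)_{e\in E}$ of points of $S$, indexed by the set $E$ of all edges.
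These form the compact space $\cG:=S^E$.
Ordinary graphs are the case $k=2$, $S=\{0,1\}$.
When $S$ is an interval, a weight records the strength of an interaction, and the network can change by diffusion as well as by jumps.

\subsection{Hypergraph-valued Markov processes}

A permutation $\tau$ of $\N$ relabels $G$ as $G^\tau:=(G^{\tau(e)})_{e\in E}$.
We call a transition kernel $P$ on $\cG$
\begin{itemize}
\item {\em exchangeable} if $P(G^\tau,A^\tau)=P(G,A)$ for all $G$, $\tau$, and Borel $A\subseteq\cG$, and
\item {\em Feller} if it maps $C(\cG)$ into itself.
\end{itemize}
An {\em exchangeable Feller process} is a c\`adl\`ag Markov process $\Gbf=(\Gamma_t)_{t\geq0}$, defined from every initial state, whose kernels $P_t$ have both properties and form a strongly continuous semigroup on $C(\cG)$.

For ordinary graphs, Crane \cite{Crane} constructed these processes from a Poisson process of rewiring maps, and split its intensity into global, vertex, and edge terms.
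Crane and Towsner \cite{CTmarkov} extended the decomposition to classes of relational structures that have a finite signature and $n$-disjoint amalgamation for all $n$.
This covers every $k$ when $S$ is finite.
Two problems remain.
First, these results allow only finitely many weights.
\v{C}ern\'y and Klimovsky \cite{CK} treat two-dimensional arrays with entries in a Polish space; they classify the discontinuities and relate the Feller property to consistency, but do not represent the dynamics.
Second, the intensity is not determined by the process.
Crane points this out in \cite[Section 1.1]{CraneLevy}, where he obtains a unique characteristic measure for processes with independent increments.

We address both problems.
Our main theorem assumes only that the process induced on $2k$ vertices, which means four vertices for graphs, has the polynomials in the domain of its generator.
It concludes that each weight $\Gamma^e$ solves an autonomous stochastic equation, driven by independent Brownian and Poisson noises attached to the subsets of $e$.
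There are thus $k+1$ Gaussian terms, which have no counterpart for finite $S$, and $k+1$ jump terms.
We describe the jumps by measures on transition kernels instead of measures on maps, and this makes all the characteristics unique.
We also prove a converse, and a discrete-time representation that needs no hypothesis on a generator.

For $k=1$, related results include the construction of stochastic flows of kernels by Le Jan and Raimond \cite{LJR}, the stochastic equations for flows of diffeomorphisms in \cite{Baxendale,FK}, the cut-and-paste process \cite{CraneCP}, and the decomposition of exchangeable exponent measures in \cite{BMS}.

\subsection{Outline}

Section \ref{s:defs} contains the definitions and Section \ref{s:summary} the results.
After some preliminaries in Section \ref{s:prelim}, we treat discrete time in Section \ref{s:discrete} and continuous time in Section \ref{s:continuous}.
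Section \ref{s:concluding} describes what is left open.

\section{Definitions and assumptions}\label{s:defs}

\subsection{Weighted hypergraphs}

Let $E_\ell$ be the set of $\ell$-element subsets of $\N$ and $\cG_\ell:=S^{E_\ell}$.
For a set $I$ of $r<k$ vertices, the {\em link} $G_I\in\cG_{k-r}$ consists of the weights $G^{I\cup h}$, where $h\in E_{k-r}$ is disjoint from $I$.
Here $\N\setminus I$ is identified with $\N$ in increasing order.

For a pair of hypergraphs $(G,G')$ we write $\Delta^e:=G'^e-G^e$, and say that $e$ {\em changes} if $\Delta^e\neq0$.
If $G\neq G'$, then $\core(G,G')$ is the intersection of all edges that change.

\subsection{Regularity}

A {\em polynomial} is a real polynomial in the coordinates of finitely many weights.
We write $\cA$ for the generator of $(P_t)$ on $C(\cG)$, and $[n]:=\{1,\ldots,n\}$.

\begin{defn}[Regular processes]
An exchangeable Feller process is {\em regular} if every polynomial in the weights $G^e$, $e\subseteq[2k]$, belongs to the domain of $\cA$.
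\end{defn}

\subsection{Rewiring functions and rewiring kernels}

Let $\Xi$ be the space of families $\xi=(\xi_J)$ indexed by the sets $J\subset\N$ with $|J|\leq k$, where $\xi_\emptyset\in[0,\infty)$ and $\xi_J\in[0,1]$ for $J\neq\emptyset$.
Let $\lambda$ be the product of Lebesgue measures on $\Xi$.
Its restriction $\lambda_1$ to $\{\xi_\emptyset\leq1\}$ is a probability measure.
Put
\[\hat\xi_e:=(\xi_J)_{J\subseteq e}\quad\text{and}\quad\check\xi_e:=(\xi_J)_{J\subsetneq e}.\]
A function of $\hat\xi_{[\ell]}$ or $\check\xi_{[\ell]}$ is {\em symmetric} if it is invariant under permutations of $[\ell]$.
It can then be evaluated at $\hat\xi_e$ or $\check\xi_e$ for any $e\in E_\ell$.

\begin{defn}[Rewiring functions and kernels]
A {\em rewiring function of order $\ell\geq0$} is an $S$-valued Borel function $\phi(x,\hat\xi_{[\ell]})$, $x\in S$, that is symmetric in its second argument.
For $\ell\geq1$ and $z\geq0$, the {\em rewiring kernel} $\upsilon_{\phi,z}$ is the transition kernel on $\cG_\ell$ for which $\upsilon_{\phi,z}(G,\cdot)$ is the law of $(\phi(G^e,\hat\xi_e))_{e\in E_\ell}$, when $\xi_\emptyset=z$ and the other $\xi_J$ are independent and uniform.
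\end{defn}

Let $\cV_\ell$ be the set of all rewiring kernels on $\cG_\ell$, with the $\sigma$-field generated by the maps $\upsilon\mapsto\upsilon(G,A)$ for cylinder sets $A$.
For example, an element of $\cV_1$ applies one Markov kernel on $S$ independently to all coordinates.
We write $\Id$ for the identity kernel, and we {\em identify two measures on $\cV_\ell$ if they agree on all measurable sets that do not contain $\Id$}.
For countable $S$ this simply discards the mass at $\Id$.
The wording allows for $\{\Id\}$ not being measurable, an issue familiar from L\'evy measures on path spaces \cite{Rosinski}.

For $|I|=r<k$ and $\upsilon\in\cV_{k-r}$, let $\upsilon^I$ be the kernel on $\cG$ that applies $\upsilon$ to the link $G_I$ and leaves all other weights unchanged.

\subsection{Notation}

We rescale $S$ to have diameter at most one; no statement is affected.
Restrictions to a set of edges $H$ and to the vertex set $[n]$ are written $G|_H$ and $G|_{[n]}$.
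Throughout, $T$ is a nonempty countable subset of $S$, $\pi$ is a probability measure on $T$ that charges every point, and $\pi^H$ is the product measure on $T^H$.

\section{Summary of main theorems}\label{s:summary}

\subsection{Discrete-time Feller chains}

\begin{thm}[Discrete-time representation]\label{t:discrete}
Let $P$ be an exchangeable Feller kernel on $\cG$.
There is a rewiring function $\phi$ of order $k$ such that, for every $G\in\cG$, $P(G,\cdot)$ is the law of $(\phi(G^e,\hat\xi_e))_{e\in E}$ under $\lambda_1$.
\end{thm}

In particular, the law of $G'|_H$ under $P(G,\cdot)$ depends only on $G|_H$, for any set of edges $H$.
For finite $S$ this is known; see \cite[Theorem 5.1]{Crane} and \cite{Ackerman,CTrel}.
For infinite $S$, the point is that one function serves for every initial state.

\subsection{Continuous-time Feller processes}

A {\em system of coefficients} consists of a Borel function $b:S\to\R^d$ and, for each $0\leq r\leq k$, a sequence $\sigma_r=(\sigma_{r,m})_{m\geq1}$ of Borel functions $S\to\R^d$ and a rewiring function $\phi_r$ of order $k-r$.
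With $\|\sigma_r\|^2:=\sum_m|\sigma_{r,m}|^2$ and $\psi_r(x,\cdot):=\phi_r(x,\cdot)-x$, we require
\begin{equation}\label{e:bound}
\sup_{x\in S}\Big(|b(x)|+\sum_r\|\sigma_r(x)\|^2+\sum_r\int|\psi_r(x,\hat\xi_{[k-r]})|^2\,d\lambda\Big)<\infty.
\end{equation}

To every set $I$ of at most $k$ vertices, attach standard Brownian motions $B^{I,1},B^{I,2},\ldots$ and a Poisson random measure $N^I$ on $(0,\infty)\times\Xi$ with intensity $dt\otimes\lambda$, all independent.
With $\tilde N^I$ the compensated measure, consider the equations
\begin{equation}\label{e:sde}
\begin{split}
\Gamma^e_t=G^e&+\int_0^tb(\Gamma^e_s)\,ds+\sum_{I\subseteq e}\sum_{m\geq1}\int_0^t\sigma_{|I|,m}(\Gamma^e_s)\,dB^{I,m}_s\\
&+\sum_{I\subseteq e}\int_0^t\!\!\int_\Xi\psi_{|I|}(\Gamma^e_{s-},\hat\xi_{e\setminus I})\,\tilde N^I(ds,d\xi),\qquad e\in E.
\end{split}
\end{equation}
Solutions are understood to be c\`adl\`ag and $S$-valued.
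At an atom $(s,\xi)$ of $N^I$, the state is moved by the {\em rewiring map}
\[W_{I,\xi}(G)^e:=\begin{cases}\phi_{|I|}(G^e,\hat\xi_{e\setminus I}),&I\subseteq e,\\ G^e,&\text{otherwise.}\end{cases}\]
Put $C_r(x,y):=\sum_m\sigma_{r,m}(x)\sigma_{r,m}(y)^\top$ and
\begin{align}
a^{ee'}(G)&:=\sum_{I\subseteq e\cap e'}C_{|I|}(G^e,G^{e'}),\label{e:a}\\
Q(G,A)&:=\sum_{|I|\leq k}\lambda\{\xi:\,W_{I,\xi}(G)\in A\setminus\{G\}\}.\label{e:Q}
\end{align}
The operator associated with \eqref{e:sde} acts on polynomials by
\begin{equation}\label{e:L}
\begin{split}
\cL F(G):={}&\sum_eb(G^e)\cdot\nabla_eF(G)+\frac12\sum_{e,e'}\sum_{i,j\leq d}a^{ee'}_{ij}(G)\,\partial_{e,i}\partial_{e',j}F(G)\\
&+\int\Big(F(G')-F(G)-\sum_e\Delta^e\cdot\nabla_eF(G)\Big)Q(G,dG').
\end{split}
\end{equation}

\subsubsection{L\'evy--It\^o representation}

The {\em characteristics} of a system of coefficients are the following.
\begin{itemize}
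\item The drift $b$.
\item The covariances $C_0,\ldots,C_{k-1}$ on $S\times S$, and the diagonal $x\mapsto C_k(x,x)$.
\item For $r<k$, the measure $\Upsilon_r$ on $\cV_{k-r}$ that is the image of Lebesgue measure on $[0,\infty)$ under $z\mapsto\upsilon_{\phi_r,z}$.
\item For $x\in S$, the restriction $\Upsilon_k(x,\cdot)$ to $S\setminus\{x\}$ of the image of Lebesgue measure under $z\mapsto\phi_k(x,z)$.
\end{itemize}
Let $\Upsilon_k^e(G,\cdot)$ be the measure that changes only $G^e$, at the rates $\Upsilon_k(G^e,\cdot)$.
Then \eqref{e:Q} reads
\begin{equation}\label{e:decomp}
Q(G,\cdot)=\sum_{|I|<k}\int\upsilon^I(G,\cdot)\,\Upsilon_{|I|}(d\upsilon)+\sum_{e\in E}\Upsilon^e_k(G,\cdot)\qquad\text{on }\cG\setminus\{G\},
\end{equation}
so the characteristics determine $\cL$.

\begin{thm}[L\'evy--It\^o representation]\label{t:main}
Let $\Gbf$ be a regular exchangeable Feller process on $\cG$.
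\begin{itemize}
\item[(i)] Every polynomial belongs to the domain of $\cA$, and there is a system of coefficients, with $\sigma_0,\ldots,\sigma_{k-1}$ continuous, such that $\cA=\cL$ on polynomials.
\item[(ii)] For every $G\in\cG$, the process started at $G$ solves \eqref{e:sde} with these coefficients, on an extension of its probability space.
\item[(iii)] All systems of coefficients for which $\cA=\cL$ on polynomials have the same characteristics.
\end{itemize}
\end{thm}

\begin{rmk}
For graphs, $\Upsilon_0$, $\Upsilon_1$, and $\Upsilon_2$ govern the discontinuities that \cite{Crane} calls Types (III), (II), and (I).
The covariances $C_0$, $C_1$, and $C_2$ are their continuous counterparts.
Without regularity, a representation \eqref{e:sde} need not exist; see Example \ref{x:coalescing}.
\end{rmk}

\subsubsection{Construction from the coefficients}

\begin{thm}[Converse]\label{t:converse}
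Suppose that a system of coefficients has the following properties.
\begin{itemize}
\item[(a)] $\cL F$ is continuous on $\cG$ for every polynomial $F$.
\item[(b)] If a polynomial $f$ in one weight attains its maximum over $S$ at $x$, then $\cL f(x)\leq0$.
\item[(c)] Pathwise uniqueness holds for the equation of a single edge in \eqref{e:sde}.
\end{itemize}
Then \eqref{e:sde} has a unique strong solution for every $G$.
The solutions form a regular exchangeable Feller process, and this is the only such process with the given characteristics.
Conditions {\rm(a)} and {\rm(c)} hold if $b$, the $\sigma_r$, and the maps $x\mapsto\psi_r(x,\cdot)\in L^2(\lambda)$ are Lipschitz.
\end{thm}

Conditions (a) and (b) are necessary for $\cL$ to be the restriction of a Feller generator.

\subsubsection{Finitely many weights}

For $\upsilon\in\cV_\ell$, let $p_x(\upsilon)$ be the probability that $\upsilon$ changes a given edge of weight $x$.

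\begin{thm}[Classification for finite $S$]\label{t:finite}
If $S$ is finite, then every exchangeable Feller process on $\cG$ is regular.
Formula \eqref{e:decomp} for the jump rates is a bijection between the laws of these processes and the tuples $(\Upsilon_0,\ldots,\Upsilon_k)$ in which $\Upsilon_k(x,\{y\})\in[0,\infty)$ for $x\neq y$ and, for $r<k$, $\Upsilon_r$ is a measure on $\cV_{k-r}\setminus\{\Id\}$ with
\begin{equation}\label{e:levy}
\int\sum_{x\in S}p_x(\upsilon)\,\Upsilon_r(d\upsilon)<\infty.
\end{equation}
\end{thm}

\begin{rmk}[Comparison with the theorem for graphs]
Let $k=2$ and $S=\{0,1\}$, so that $\cV_1$ is the set of $2\times2$ stochastic matrices.
Theorem \ref{t:finite} differs from \cite[Theorem 3.4]{Crane} in two ways.
The uniqueness there is relative to a chosen Poisson intensity, whereas here it is relative to the law of the process (Example \ref{x:nonunique}).
Also, the vertex measure there is finite, and this omits some processes (Example \ref{x:infinite}).
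\end{rmk}

\section{Preliminaries: arrays and martingale problems}\label{s:prelim}

\subsection{Exchangeable arrays}

\begin{thm}[Aldous--Hoover \cite{Aldous,Hoover}; see also \cite{Austin}]\label{t:AH}
An exchangeable array $(X^e)_{e\in E_\ell}$ with values in a Polish space has the law of $(g(\hat\xi_e))_{e\in E_\ell}$ under $\lambda_1$, for some symmetric Borel function $g$.
\end{thm}

Given distinct vertices $j_1,\ldots,j_p$ of $e\in E_\ell$ and distinct vertices $j_1',\ldots,j_p'$ outside $e$, the corresponding {\em box} $\mathcal B$ consists of the $2^p$ sets obtained from $e$ by replacing $j_i$ with $j_i'$ for some of the indices $i$.
The next lemma is the usual Cauchy--Schwarz estimate for box norms (see Gowers \cite{Gowers}), with the dependence on second moments retained.
Expectations are taken under $\lambda_1$.

\begin{lemma}\label{l:box}
Let $h$ be bounded and symmetric.
For $1\leq i\leq p$, let $U_i$ be a function of finitely many $\xi_J$, all with $j_i\notin J$, such that $|U_i|\leq1$ and $\Ex U_i^2\leq\beta$.
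Then
\[\big|\Ex[h(\hat\xi_e)U_1\cdots U_p]\big|^{2^p}\leq\beta^{2^p-1}\,\Ex\prod_{e'\in\mathcal B}h(\hat\xi_{e'}).\]
\end{lemma}

\begin{proof}
We may choose the $j_i'$ so that none of them occurs in $U_1,\ldots,U_p$.
Let $D_iY$ be the product of $Y$ with the variable obtained from $Y$ by writing $j_i'$ for $j_i$ in every index.
Put
\[Z_i:=\Ex\big[D_i\cdots D_1\big(h(\hat\xi_e)U_{i+1}\cdots U_p\big)\big],\qquad0\leq i\leq p.\]
Then $Z_{i-1}=\Ex[VY]$, where $V=D_{i-1}\cdots D_1U_i$ and $Y=D_{i-1}\cdots D_1(h(\hat\xi_e)U_{i+1}\cdots U_p)$.
We have $|V|\leq|U_i|$, and $V$ is measurable for $\mathcal F=\sigma(\xi_J:\,j_i,j_i'\notin J)$.
Given $\mathcal F$, the two factors of $D_iY$ are independent and identically distributed (i.i.d.).
Hence $Z_{i-1}^2\leq\beta\,\Ex[\Ex(Y\mid\mathcal F)^2]=\beta Z_i$.
Iterating gives $Z_0^{2^p}\leq\beta^{2^p-1}Z_p$.
\end{proof}

\subsection{Standard facts}

We use the following results.
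\begin{itemize}
\item[(F1)] There is a Borel function $c(\nu,u)$ of a probability measure $\nu$ on $S$ and $u\in[0,1]$ that has law $\nu$ when $u$ is uniform \cite[Lemma 3.22]{KallenbergF}.
\item[(F2)] A continuous surjection between compact metric spaces has a Borel right inverse \cite[Section I.4]{Parthasarathy}.
A Borel family of probability measures on a product of two Polish spaces has disintegrations that are jointly Borel in the parameter and the first coordinate \cite[Chapter 1]{KallenbergR}.
\item[(F3)] Let $Z$ be a continuous square-integrable martingale in a separable Hilbert space, with $Z_0=0$ and covariation $\int\Phi_t\Phi_t^*\,dt$ for a bounded predictable Hilbert--Schmidt-valued $\Phi$.
On an extension, $Z=\int\Phi\,dB$ for a cylindrical Brownian motion $B$ \cite[Theorem 8.2]{DPZ}.
\item[(F4)] Suppose that a $\sigma$-finite marked point process has compensator $\nu\{z:\theta(t,z)\in\cdot\}\,dt$, where $\nu$ is a $\sigma$-finite measure on a Polish space and $\theta$ is predictable, with one extra value meaning ``no point.''
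On an extension, the process is the image under $\theta$ of a Poisson measure with intensity $dt\otimes\nu$ \cite[Theorem II.7.4]{IW}.
The extensions in (F3) and (F4) preserve martingales.
Brownian motions and a Poisson measure relative to one filtration are independent \cite[Theorem II.6.3]{IW}.
\item[(F5)] On a compact metric space, let $L$ be a linear operator, possibly multivalued, from a dense algebra of continuous functions into the continuous functions, with $L1=0$.
If $L$ is single-valued and satisfies the positive maximum principle, then its martingale problem has a c\`adl\`ag solution from each point.
If there is exactly one such solution from each point, then the solutions form a Feller process whose generator extends $L$ \cite[Sections 4.4 and 4.5]{EK}.
\item[(F6)] Weak existence and pathwise uniqueness imply strong existence and uniqueness in law \cite{Kurtz}.
\end{itemize}

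\section{Discrete-time chains and the rewiring function}\label{s:discrete}

\subsection{Countably many weights}

Following \cite[Theorem 5.1]{Crane}, we begin with an i.i.d.\ initial state.
A {\em local kernel of order $\ell\geq1$} is a probability kernel $\kappa(\check\xi_{[\ell]},\cdot)$ into $S$ that is symmetric in its first argument.

\begin{lemma}\label{l:countable}
Let $\mu$ be an exchangeable probability measure on pairs $(G,G')\in T^{E_\ell}\times\cG_\ell$, whose first marginal is absolutely continuous with respect to $\pi^{E_\ell}$.
There are local kernels $\kappa_s$, $s\in T$, such that
\[\mu\{G|_H=g,\ G'^e\in A_e\text{ for }e\in H\}=\pi^H(g)\int\prod_{e\in H}\kappa_{g^e}(\check\xi_e,A_e)\,d\lambda_1\]
for all finite $H\subset E_\ell$, all $g\in T^H$, and all Borel sets $A_e\subseteq S$.
\end{lemma}

\begin{proof}
The density of the first marginal is invariant under finite permutations.
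An i.i.d.\ array is ergodic for these, so the marginal equals $\pi^{E_\ell}$.
Represent $(G^e,G'^e)_e$ by Theorem \ref{t:AH}.
Given $(\xi_J)_{|J|<\ell}$, these pairs are independent with laws $\theta(\check\xi_e,\cdot)$, for a symmetric kernel $\theta$.

Fix $s\in T$ and put $h:=\theta(\cdot,\{s\}\times S)-\pi(s)$.
For a box $\mathcal B$ with $p=\ell$,
\[\Ex\prod_{e'\in\mathcal B}h(\check\xi_{e'})=\Ex\prod_{e'\in\mathcal B}\big(\one\{G^{e'}=s\}-\pi(s)\big)=0.\]
Every proper subset of $e$ misses a vertex of $e$, so the indicator of any measurable rectangle in the variables $\check\xi_e$ is a product $U_1\cdots U_\ell$ as in Lemma \ref{l:box}.
That lemma therefore gives $h=0$ almost everywhere.
Take $\kappa_s(\cdot,A):=\theta(\cdot,\{s\}\times A)/\pi(s)$ where $\xi_\emptyset\leq1$ and $h=0$, and $\kappa_s:=\delta_s$ elsewhere.
\end{proof}

\subsection{Extension to all weights}

The kernels $\kappa_s$ need not be pointwise continuous in $s$.
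Weak limit points will suffice, because our formulas are linear in the kernel of each edge.
For $f\in C(S\times S)$, write $\kappa_xf:=\int f(x,y)\,\kappa_x(\cdot,dy)$.

\begin{lemma}\label{l:extend}
Let $T$ be dense in $S$, and let $(\kappa^r_s)_{s\in T}$ be finitely many families of local kernels, of orders $\ell_r$.
They extend to families $(\kappa^r_x)_{x\in S}$ of local kernels, jointly Borel in $(x,\xi)$, with the following property.
For each $x\in S$ there are $s_n\in T$ with $s_n\to x$ such that
\begin{equation}\label{e:weak}
\int u\cdot\kappa^r_{s_n}f(\check\xi_e)\,d\lambda\longrightarrow\int u\cdot\kappa^r_xf(\check\xi_e)\,d\lambda
\end{equation}
for all $r$, $e\in E_{\ell_r}$, $f\in C(S\times S)$, and $u\in L^1(\lambda)$.
\end{lemma}

\begin{proof}
We use the compactness of Young measures.
Let $\eta_r$ be the law of $\check\xi_{[\ell_r]}$ under the probability measure $\exp(-\xi_\emptyset)\lambda$.
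Let $\mathcal Y_r$ be the set of laws of pairs $(\check\xi_{[\ell_r]},y)$, $y\in S$, that have first marginal $\eta_r$ and are invariant under permutations of $[\ell_r]$.
It is tight and weakly closed, hence compact and metrizable.

The closure of $\{(s,(\eta_r\otimes\kappa^r_s)_r):\,s\in T\}$ in $S\times\prod_r\mathcal Y_r$ is compact and projects onto $S$.
By (F2), choose a Borel right inverse of this projection and disintegrate it measurably in $x$.
Averaging over permutations of $[\ell_r]$ gives local kernels $\kappa^r_x$.
On the countable set $T$ we keep the original kernels.

For each $x$ there are then $s_n\in T$ with $s_n\to x$ and $\eta_r\otimes\kappa^r_{s_n}\to\eta_r\otimes\kappa^r_x$ for all $r$.
Since $f$ is uniformly continuous, \eqref{e:weak} holds for $u=\exp(-\xi_\emptyset)v(\check\xi_e)$ with $v$ bounded and continuous.
As $|\kappa^r_sf|\leq\|f\|_\infty$, it extends by density to all integrable functions of $\check\xi_e$.
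For general $u$, first integrate out the other coordinates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:discrete}]
Take $T$ dense.
Apply Lemma \ref{l:countable} to $\pi^E(dG)P(G,dG')$ and extend the kernels by Lemma \ref{l:extend}.
We claim that, for finite $H\subset E$, functions $f_e\in C(S)$, and every $G$,
\begin{equation}\label{e:product}
\int\prod_{e\in H}f_e(G'^e)\,P(G,dG')=\int\prod_{e\in H}\kappa_{G^e}f_e(\check\xi_e)\,d\lambda_1.
\end{equation}
By Lemma \ref{l:countable}, applied to the finite supersets of $H$, both sides have the same $\pi^E$-integral over every cylinder.
They therefore agree $\pi^E$-almost everywhere.
The left side is continuous, the right side depends only on $G|_H$, and $\pi^{E\setminus H}$ has full support.
So \eqref{e:product} holds whenever $G|_H\in T^H$.

Now induct on the number of $e\in H$ with $G^e\notin T$.
Replace one such weight $x$ by the points $s_n$ of Lemma \ref{l:extend} and let $n\to\infty$, using continuity on the left and \eqref{e:weak} on the right.
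This proves the claim.
With $c$ from (F1), the function $\phi(x,\hat\xi_e):=c(\kappa_x(\check\xi_e,\cdot),\xi_e)$ is as required.
\end{proof}

\section{Continuous-time processes and the L\'evy--It\^o characteristics}\label{s:continuous}

Let $\Gbf$ be a regular exchangeable Feller process.
We first extend regularity from $2k$ vertices to all vertices.
We then construct the jump kernel, and decompose the jump and Gaussian parts in turn.

\subsection{Infinitesimal moments}

For a nonzero finitely supported family $\alpha=(\alpha_e)$ of multi-indices in $\mathbb Z_+^d$, of total degree $|\alpha|$, put
\[\Delta_\alpha:=\prod_e(\Delta^e)^{\alpha_e}\quad\text{and}\quad m_t(G;\alpha):=\frac1t\int\Delta_\alpha\,P_t(G,dG').\]
By the binomial theorem, $m_t(\cdot;\alpha)$ is a finite combination, with polynomial coefficients, of functions $t^{-1}(P_tF-F)$, where $F$ is a monomial in the weights on the support of $\alpha$.
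By regularity and exchangeability, it converges uniformly as $t\downarrow0$ whenever this support spans at most $2k$ vertices.
In particular,
\[K:=\sup_{t>0}\sup_G\frac1t\int|\Delta^e|^2P_t(G,dG')<\infty,\]
and the Cauchy--Schwarz inequality gives $|m_t(G;\alpha)|\leq K$ for $|\alpha|\geq2$.
In the other direction, Taylor's formula gives, for any polynomial $F$,
\begin{equation}\label{e:taylor}
\frac{P_tF(G)-F(G)}t=\sum_{\alpha\neq0}\frac{\partial^\alpha F(G)}{\alpha!}\,m_t(G;\alpha).
\end{equation}

\begin{prop}\label{p:domain}
Every polynomial belongs to the domain of $\cA$.
Consequently, $m(G;\alpha):=\lim_{t\downarrow0}m_t(G;\alpha)$ exists uniformly in $G$ for every $\alpha\neq0$.
\end{prop}

\begin{proof}
We show that the sequence $(m_{1/n}(\cdot;\alpha))_n$ is equicontinuous.
Let $H$ be the support of $\alpha$; we may assume $|H|\geq2$.
By Theorem \ref{t:discrete}, $m_t(G;\alpha)$ depends only on $G|_H$.
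So it suffices to compare states $G$ and $\bar G$ that differ at one edge $e\in H$, where they have weights $x$ and $y$.

Let $\phi$ represent $P_t$ and put
\[h:=(\phi(x,\cdot)-x)^{\alpha_e}-(\phi(y,\cdot)-y)^{\alpha_e}.\]
Assign to each $e'\in H\setminus\{e\}$ a vertex of $e\setminus e'$, and let $j_1,\ldots,j_p$ be the vertices used.
Let $U_i$ be the product of $(\phi(G^{e'},\hat\xi_{e'})-G^{e'})^{\alpha_{e'}}$ over the edges $e'$ assigned to $j_i$.
Then $|U_i|\leq1$ and $\Ex U_i^2\leq Kt$, so Lemma \ref{l:box} gives
\[|m_t(G;\alpha)-m_t(\bar G;\alpha)|^{2^p}\leq K^{2^p-1}\theta_t(x,y),\qquad\theta_t(x,y):=\frac1t\,\Ex\prod_{e'\in\mathcal B}h(\hat\xi_{e'}).\]
Expanding the product writes $\theta_t(x,y)$ as a signed sum of moments $m_t$ supported on $\mathcal B$, evaluated at states whose weights on $\mathcal B$ are $x$ or $y$.
The box spans $k+p\leq2k$ vertices.
Hence the continuous functions $\theta_{1/n}$ converge uniformly, and so are equicontinuous.
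They vanish on the diagonal, so $\sup_n\theta_{1/n}(x,y)\to0$ as $|x-y|\to0$.
This proves the claimed equicontinuity.

By \eqref{e:taylor} and the Arzel\`a--Ascoli theorem, $t^{-1}(P_tF-F)$ converges uniformly to some $g\in C(\cG)$ along a sequence $t\downarrow0$.
Passing to the limit in
\[\int_0^sP_u\frac{P_tF-F}t\,du=\frac1t\int_0^t(P_{s+u}F-P_uF)\,du\]
gives $P_sF-F=\int_0^sP_ug\,du$.
Thus $F$ is in the domain of $\cA$.
\end{proof}

\subsection{Existence of an exchangeable jump kernel}

Choose numbers $c_e>0$ with sum one and put $\rho(G,G'):=\sum_ec_e|\Delta^e|^2$.
The measures $t^{-1}\rho(G,G')P_t(G,dG')$ have mass at most $K$.
By Proposition \ref{p:domain}, their integrals against any polynomial converge uniformly in $G$.
They therefore converge weakly to measures $\Lambda(G,\cdot)$ that depend continuously on $G$.
Define the {\em jump kernel} of $\Gbf$ by
\[Q(G,dG'):=\rho(G,G')^{-1}\Lambda(G,dG')\qquad\text{on }\cG\setminus\{G\}.\]
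Lemma \ref{l:jumps} will show that it has the form \eqref{e:Q}.

If $f(G,G')$ is continuous and bounded in absolute value by a multiple of $\rho^{3/2}$, then $f/\rho$ extends continuously by zero to the diagonal.
Hence
\begin{equation}\label{e:Qlimit}
\lim_{t\downarrow0}\frac1t\int f(G,G')\,P_t(G,dG')=\int f(G,G')\,Q(G,dG'),
\end{equation}
and this limit is continuous in $G$.
Also, $Q(G,\cdot)$ is the vague limit of $t^{-1}P_t(G,\cdot)$ on $\cG\setminus\{G\}$.
It follows that $Q$ is exchangeable and that
\begin{equation}\label{e:moments}
\int|\Delta^e|^2Q(G,dG')\leq K,\qquad m(G;\alpha)=\int\Delta_\alpha\,Q(G,dG')\quad\text{for }|\alpha|\geq3.
\end{equation}

A {\em test function} is a nonnegative $f\in C(S\times S)$ that vanishes near the diagonal.
For a finite nonempty $H\subset E$ and test functions $f_H=(f_e)_{e\in H}$, put
\[Q(G;f_H):=\int\prod_{e\in H}f_e(G^e,G'^e)\,Q(G,dG').\]
By \eqref{e:Qlimit} and Theorem \ref{t:discrete}, this is a continuous function of $G|_H$ alone.

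\subsection{Key lemmas}

The first lemma allows us to apply the Aldous--Hoover theorem to infinite measures.
As in \cite[Section 6]{Crane}, its proof passes to finite measures that are exchangeable away from finitely many vertices.

\begin{lemma}\label{l:core}
Let $\ell\geq1$, and let $\mu$ be an exchangeable measure on $\cG_\ell\times\cG_\ell$ with $\int|\Delta^e|^2d\mu<\infty$.
Suppose that $G\neq G'$ and $\core(G,G')=\emptyset$ almost everywhere.
Then $\mu$ is a countable sum of finite exchangeable measures.
\end{lemma}

\begin{proof}
Let $D:=\liminf_n\binom n\ell^{-1}\sum_{e\subseteq[n]}|\Delta^e|^2$.
It is invariant under finite permutations, and integrable by Fatou's lemma.
So the restrictions of $\mu$ to the sets $\{1/(n+1)<D\leq1/n\}$ are finite and exchangeable.
It remains to show that $\mu\{D=0\}=0$.

For $e\in E_\ell$, the measure $\mu_e:=|\Delta^e|^2\one\{D=0\}\mu$ is finite and invariant under finite permutations of $\N\setminus e$.
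Under $\mu_e$, the averages of $|\Delta^{e'}|^2$ over $e'\subseteq[n]\setminus e$ form a bounded reverse martingale.
Its limit is $D=0$, because only a vanishing fraction of edges meet $e$.
Thus $\int|\Delta^{e'}|^2d\mu_e=0$ whenever $e'\cap e=\emptyset$.
So, almost everywhere on $\{D=0\}$, any two edges that change intersect.

On this event, some set of at most $\ell$ vertices meets every edge that changes.
Let $A$ be the union of all such sets of minimum size.
It is nonempty because $G\neq G'$.
It is also finite.
Indeed, after fixing an enumeration of $E_\ell$, each minimum set arises by repeatedly choosing a vertex from the first changing edge not yet met, so there are at most $\ell^\ell$ of them.

The definition of $A$ commutes with relabeling.
Under $\mu_e$, the indicators $\one\{i\in A\}$, $i\notin e$, are therefore exchangeable with finite sum, so they all vanish.
Hence, almost everywhere on $\{D=0\}$, the nonempty set $A$ lies in every edge that changes.
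As the core is empty, $\mu\{D=0\}=0$.
\end{proof}

\begin{lemma}\label{l:jumps}
There are rewiring functions $\phi_r$ of order $k-r$, $0\leq r\leq k$, such that the jump kernel of $\Gbf$ is given by \eqref{e:Q} for every $G$.
\end{lemma}

\begin{proof}
{\em Step 1: weights in $T$.}
Take $T$ dense and put $\mu(dG,dG'):=\pi^E(dG)Q(G,dG')$.
For $|I|=r<k$, restrict $\mu$ to $\{\core=I\}$ and let $\mu_r$ be the image under $(G,G')\mapsto(G_I,G'_I)$.
Since $\mu$ is exchangeable, $\mu_r$ is exchangeable and depends only on $r$.
Its first marginal is absolutely continuous with respect to $\pi^{E_{k-r}}$, and it satisfies the hypotheses of Lemma \ref{l:core}.
So $\mu_r=\sum_nw_n\mu_{r,n}$, with $0<w_n<\infty$ and probability measures $\mu_{r,n}$ to which Lemma \ref{l:countable} applies.

Lay consecutive intervals of lengths $w_n$ along $[0,\infty)$.
For $\xi_\emptyset$ in the $n$th interval, define $\kappa^r_s$ to be the local kernel for $\mu_{r,n}$, with $\xi_\emptyset$ rescaled affinely to $[0,1]$.
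On what remains of the half-line, put $\kappa^r_s:=\delta_s$.

If $\prod_{e\in H}f_e(G^e,G'^e)\neq0$, then the core lies in $\bigcap H$, which has fewer than $k$ vertices when $|H|\geq2$.
Integrate this product against $\mu$ over a fixed value of $G|_H$, split according to the core, and divide by $\pi^H(G|_H)$.
For $G|_H\in T^H$ we obtain
\begin{align}
Q(G;f_H)&=\sum_{I\subseteq\bigcap H}\int\prod_{e\in H}\kappa^{|I|}_{G^e}f_e(\check\xi_{e\setminus I})\,d\lambda&&\text{if }|H|\geq2,\label{e:many}\\
Q(G;f_H)&\geq\sum_{I\subsetneq e}\int\kappa^{|I|}_{G^e}f_e(\check\xi_{e\setminus I})\,d\lambda&&\text{if }H=\{e\}.\label{e:one}
\end{align}

{\em Step 2: all weights.}
Extend $\kappa^0,\ldots,\kappa^{k-1}$ by Lemma \ref{l:extend}.
Using \eqref{e:weak} with $u=\one\{\xi_\emptyset\leq z\}$ and then letting $z\to\infty$ extends \eqref{e:one} to every $G$.
In particular, each factor in \eqref{e:many} is bounded and $\lambda$-integrable, whatever the weights.
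Now \eqref{e:many} extends to every $G$ by induction on the number of $e\in H$ with $G^e\notin T$.
At each step we apply \eqref{e:weak} to the factor of one edge, with $u$ the product of the other factors.

{\em Step 3: single edges.}
For $G^e=x$, let $q(x,\cdot)$ be the image of $Q(G,\cdot)$ under $G'\mapsto G'^e$, restricted to $S\setminus\{x\}$.
Every nonnegative continuous function on $S$ that vanishes near $x$ is the section $f(x,\cdot)$ of a test function.
So, by \eqref{e:one},
\[\Upsilon_k(x,\cdot):=q(x,\cdot)-\sum_{I\subsetneq e}\int\kappa^{|I|}_x(\check\xi_{e\setminus I},\cdot)\,d\lambda\]
is a nonnegative Radon measure on $S\setminus\{x\}$, and it is Borel in $x$.
Its restrictions to the shells $\{1/(n+1)<|y-x|\leq1/n\}$ are finite.
Coding them by (F1) on consecutive intervals gives a Borel function $\phi_k(x,z)$, equal to $x$ outside these intervals, that maps Lebesgue measure to $\Upsilon_k(x,\cdot)$ on $S\setminus\{x\}$.
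For $r<k$ and $h\in E_{k-r}$, put $\phi_r(x,\hat\xi_h):=c(\kappa^r_x(\check\xi_h,\cdot),\xi_h)$.

Let $Q'$ be the right side of \eqref{e:Q}.
By construction, $Q'(G;f_H)=Q(G;f_H)$ for all $G$ and $f_H$.
Fix $G$, an edge $e$, and a test function $f$.
The finite measures $f(G^e,G'^e)Q(G,dG')$ and $f(G^e,G'^e)Q'(G,dG')$ then agree on every finite product $\prod_{e'}g_{e'}(G'^{e'})$ in which $g_{e'}$ is continuous and constant near $G^{e'}$.
This is because each $g_{e'}$ is a constant plus a difference of sections of test functions.
Such products span a dense subspace of $C(\cG)$, so the two measures coincide.
As $e$ and $f$ are arbitrary, $Q=Q'$.
\end{proof}

The Gaussian part is separated into levels by alternating sums, as in Hoeffding's analysis of $U$-statistics \cite{Hoeffding}.
Call a family of $d\times d$ blocks $A^{ee'}(G)$ a {\em local covariance} if the block matrix is symmetric and positive semidefinite for every $G$, and
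\[A^{ee'}(G)=A_{|e\cap e'|}(G^e,G^{e'})\]
for bounded Borel functions $A_0,\ldots,A_k$.
The function $A_k$ is defined only on the diagonal.
Put
\begin{equation}\label{e:mobius}
C_r[A]:=\sum_{j=0}^r(-1)^{r-j}\binom rjA_j,\qquad\text{so that}\qquad A_j=\sum_{r=0}^j\binom jrC_r[A].
\end{equation}

\begin{lemma}\label{l:gauss}
Let $A$ be a local covariance.
For $r<k$, $C_r[A]$ is a positive semidefinite kernel on $S$.
Each matrix $C_k[A](x,x)$ is positive semidefinite.
\end{lemma}

\begin{proof}
Take $r$ disjoint pairs of vertices, and let $I_\omega$, $\omega\in\{0,1\}^r$, be the sets that contain one vertex of each pair.
For each $\omega$ there are $\binom rj$ indices $\omega'$ with $|I_\omega\cap I_{\omega'}|=j$, and they satisfy $(-1)^{|\omega|+|\omega'|}=(-1)^{r-j}$.

Let $r<k$, $x_1,\ldots,x_n\in S$, and $v_1,\ldots,v_n\in\R^d$.
For each $(\omega,i)$, form $N$ edges, each by adding $k-r$ new vertices to $I_\omega$, and never reuse a new vertex.
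Give these edges the weight $x_i$, and evaluate the quadratic form of $A$ at the vector whose entry on each of them is $(-1)^{|\omega|}v_i/N$.
Two distinct edges intersect in the corresponding $I_\omega\cap I_{\omega'}$, and the diagonal terms contribute $O(1/N)$.
Letting $N\to\infty$ gives $2^r\sum_{i,i'}v_i^\top C_r[A](x_i,x_{i'})v_{i'}\geq0$.

For $r=k$, give each edge $I_\omega$ the weight $x$ and the vector $(-1)^{|\omega|}v$.
The quadratic form is then $2^kv^\top C_k[A](x,x)v$.
\end{proof}

The last two lemmas do not refer to $\Gbf$.

\begin{lemma}\label{l:unique}
Let $Q$ be given by \eqref{e:decomp}, where $\Upsilon_0,\ldots,\Upsilon_{k-1}$ are countable sums of finite measures.
Then $Q$ determines $\Upsilon_0,\ldots,\Upsilon_k$.
\end{lemma}

\begin{proof}
For $\upsilon\in\cV_\ell$ and a $T$-weighted $\ell$-uniform hypergraph $g$ on some $[n]$, let $\upsilon_g$ be the law of $G'|_{[n]}$ under $\upsilon(G,\cdot)$ when $G|_{[n]}=g$.
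Let $\upsilon_T$ be the countable family of all these laws.
Every measurable subset of $\cV_\ell$ has the form $\{\upsilon_T\in B\}$ for some countable $T$ and Borel $B$, since such sets form a $\sigma$-field that contains the generators.
The subset omits $\Id$ exactly when $\Id_T\notin B$.

Fix $|I|=r<k$ and $\upsilon\in\cV_{k-r}$, and draw $(G,G')$ from $\pi^E(dG)\upsilon^I(G,dG')$.
The restrictions of $(G_I,G'_I)$ to consecutive disjoint blocks of $n$ vertices are i.i.d.
This has two consequences.
\begin{itemize}
\item If $\upsilon_T=\Id_T$, then $G'=G$ almost surely.
Otherwise each edge of the link changes with positive probability, so two disjoint ones change almost surely, and $\core(G,G')=I$.
\item Among the blocks on which $G_I$ equals $g$, the empirical law of the restriction of $G'_I$ converges almost surely to $\upsilon_g$.
So there is a Borel function $\Theta$, not depending on $\upsilon$, with $\Theta(G_I,G'_I)=\upsilon_T$ almost surely.
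\end{itemize}
The term $\Upsilon_k^e$ in \eqref{e:decomp} produces only pairs with core $e$.
Hence $\mu:=\pi^E(dG)Q(G,dG')$ satisfies
\begin{align*}
\mu\{\core=[r],\ \Theta(G_{[r]},G'_{[r]})\in B\}&=\Upsilon_r\{\upsilon_T\in B\}&&\text{if }\Id_T\notin B,\\
\mu\{\core=e,\ G^e=x,\ G'^e\in A\}&=\pi(x)\Upsilon_k(x,A)&&\text{if }x\in T\setminus A.
\end{align*}
Since $T$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{l:sde}
Fix a system of coefficients.
A c\`adl\`ag $\cG$-valued process $X$ with $X_0=G$ solves the martingale problem for $\cL$ on polynomials if and only if it solves \eqref{e:sde} on an extension of its probability space.
The same holds for a single edge.
\end{lemma}

\begin{proof}
One direction is It\^o's formula.
For the other, fix a finite set $H$ of edges and a cube containing $S^H$.
For functions $F$ of the weights in $H$, \eqref{e:bound} bounds $\|\cL F\|_\infty$ by a multiple of the $C^2$ norm of $F$ on the cube.
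So the martingale property extends from polynomials to $C^2$ functions.
By \cite[Theorem II.2.42]{JS}, this property says that $X|_H$ is a semimartingale with the drift, diffusion matrix, and jump kernel that appear in \eqref{e:L}.

Thus $X^e_t-G^e-\int_0^tb(X^e_s)\,ds$ is a square-integrable martingale, and its continuous part $Z^e$ satisfies $d\langle Z^e,Z^{e'}\rangle_t=a^{ee'}(X_{t-})\,dt$.
By \eqref{e:a}, we may apply (F3) to the square-summable family $(c_eZ^e)_e$.
This expresses each $Z^e$ as the Brownian term of \eqref{e:sde}.

Letting $H$ increase to $E$ shows that the compensator of the point process of jumps of $X$ is the image of $Q(X_{t-},dG')\,dt$ under $G'\mapsto G'-X_{t-}$.
By \eqref{e:Q}, we may apply (F4) with $z=(I,\xi)$ and $\theta(t,z)=W_{I,\xi}(X_{t-})-X_{t-}$, where zero means ``no point.''
This gives Poisson measures $N^I$, independent of the Brownian motions.
The last term of \eqref{e:sde} and the purely discontinuous martingale part of $X^e$ have the same jumps, so they are equal.
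The argument for a single edge is the same.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{t:main}]
(i) Proposition \ref{p:domain} gives the first assertion.
Take the $\phi_r$ from Lemma \ref{l:jumps}, and define
\begin{align*}
b(G^e)&:=\lim_{t\downarrow0}\frac1t\int\Delta^eP_t(G,dG'),\\
M^{ee'}(G)&:=\lim_{t\downarrow0}\frac1t\int\Delta^e(\Delta^{e'})^\top P_t(G,dG'),\\
R^{ee'}(G)&:=\int\Delta^e(\Delta^{e'})^\top Q(G,dG'),
\end{align*}
and $a:=M-R$.
By exchangeability, Theorem \ref{t:discrete}, and Lemma \ref{l:jumps}, $b$ is well defined and $M$ and $R$ are local covariances.
Both $b$ and $M$ are continuous.
For a finite sum $Y=\sum_ev_e\cdot\Delta^e$, vague convergence gives
\[\int Y^2Q(G,dG')\leq\lim_{t\downarrow0}\frac1t\int Y^2P_t(G,dG').\]
Hence $a$ is a local covariance too.

Let $r<k$.
By Lemma \ref{l:gauss}, there are vectors $w_i(x)$, $i\leq d$, in a Hilbert space with $\langle w_i(x),w_j(y)\rangle=C_r[a](x,y)_{ij}$.
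Write $C:=C_r[M]$.
Since $C-C_r[a]=C_r[R]$ is a positive semidefinite kernel,
\[\sum_i\|w_i(x)-w_i(y)\|^2\leq\tr\big(C(x,x)-C(x,y)-C(y,x)+C(y,y)\big).\]
As $C$ is continuous, the $w_i$ are continuous, and they span a separable subspace.
Their coordinates in an orthonormal basis of this subspace define a continuous $\sigma_r$ with covariance $C_r[a]$.
For $r=k$, let $\sigma_{k,1}(x),\ldots,\sigma_{k,d}(x)$ be the columns of $C_k[a](x,x)^{1/2}$, and put $\sigma_{k,m}=0$ for $m>d$.

By \eqref{e:mobius}, $a$ now has the form \eqref{e:a}.
The bound \eqref{e:bound} follows from \eqref{e:moments} and the boundedness of $b$ and $a$.
Finally, let $t\downarrow0$ in \eqref{e:taylor}.
The terms of degree one are given by $b$, those of degree two by $a+R$, and the others by \eqref{e:moments}.
Their sum is \eqref{e:L}.

(ii) By (i) and Dynkin's formula, $\Gbf$ solves the martingale problem for $\cL$.
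Apply Lemma \ref{l:sde}.

(iii) Take any system of coefficients with $\cL=\cA$ on polynomials, and fix $G$.
For a polynomial $F$, applying $\cL$ at $G$ to $G'\mapsto|\Delta^e|^4F(G')$ gives $\int|\Delta^e|^4F(G')\,Q(G,dG')$.
So $\cA$ determines the finite measures $|\Delta^e|^4Q(G,dG')$, and hence $Q$.
By Lemma \ref{l:unique}, it determines $\Upsilon_0,\ldots,\Upsilon_k$.
Applying $\cL$ at $G$ to the entries of $\Delta^e$ and $\Delta^e(\Delta^{e'})^\top$ then determines $b$ and $a$.
The covariances are recovered from $a$ by \eqref{e:mobius}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:converse}]
If a polynomial $f$ in one weight vanishes on $S$, then (b), applied to $\pm f$, gives $\cL f=0$.
So the one-edge operator is single-valued on $C(S)$.
By (a), (b), (F5), and Lemma \ref{l:sde}, the equation of one edge has a weak solution from every point of $S$.
By (c) and (F6), it has a unique strong solution.
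The equation for $\Gamma^e$ involves no other weight, so the whole system has a unique strong solution for every $G$.

By Lemma \ref{l:sde}, the martingale problem for $\cL$ has exactly one solution from each $G$.
By (a) and (F5), the solutions form a Feller process whose generator extends $\cL$.
It is regular, and it is exchangeable because $\cL$ commutes with relabeling.
Any regular process with the same characteristics solves the same martingale problem, and so has the same law.

Under the Lipschitz hypotheses, (c) follows from the It\^o isometry and Gronwall's lemma.
For (a), note that $b$ and $a$ are continuous.
For $|\alpha|\geq2$, $\int\Delta_\alpha\,Q(G,dG')$ is a finite sum of $\lambda$-integrals of products of at least two factors, each uniformly bounded and $L^2(\lambda)$-continuous in $G$.
It is therefore continuous as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:finite}]
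Let $S$ be finite.
By Theorem \ref{t:discrete}, $(P_t)$ preserves the finite-dimensional space of functions of $G|_{[n]}$.
That space therefore lies in the domain of $\cA$, and the process is regular.
Its restriction to $[n]$ is a finite Markov chain, with rates
\begin{equation}\label{e:rates}
q_n(G|_{[n]},g)=Q(G,\{G':\,G'|_{[n]}=g\}),\qquad g\neq G|_{[n]}.
\end{equation}
So the process and its jump kernel determine each other.
By Lemma \ref{l:jumps}, $Q$ has the form \eqref{e:decomp}.
The first part of \eqref{e:moments} gives \eqref{e:levy} and the finiteness of $\Upsilon_k$.

Conversely, given a tuple as in the theorem, define $Q$ by \eqref{e:decomp} and $q_n$ by \eqref{e:rates}.
Only sets $I\subseteq[n]$ contribute to $q_n$.
The rates are finite by \eqref{e:levy}, depend only on $G|_{[n]}$, and are compatible with restriction and relabeling.
The projective limit of these chains is an exchangeable Feller process with jump kernel $Q$.
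Finally, \eqref{e:levy} makes each $\Upsilon_r$, $r<k$, $\sigma$-finite.
By Lemma \ref{l:unique}, different tuples give different processes.
\end{proof}

\subsection{Examples}

\begin{example}[A graph-valued diffusion]
Let $k=2$ and $S=[0,1]$.
For constants $\gamma,s_0,s_1,s_2\geq0$, Theorem \ref{t:converse} applies to
\[d\Gamma^{ij}=\gamma(\tfrac12-\Gamma^{ij})\,dt+\Gamma^{ij}(1-\Gamma^{ij})\big(s_0\,dB^\emptyset+s_1(dB^i+dB^j)+s_2\,dB^{ij}\big).\]
This exchangeable Feller process has no jumps, and $C_r(x,y)=s_r^2\,x(1-x)y(1-y)$.
\end{example}

\begin{example}[Two intensities for one process]\label{x:nonunique}
Let $k=2$ and $S=\{0,1\}$, and let $\eta_{ij}$ be independent fair bits.
One random rewiring map replaces $G^{ij}$ by $\eta_{ij}$, and another replaces it by $G^{ij}+\eta_{ij}$ modulo $2$.
Their laws are mutually singular, and they have different rewiring limits in the sense of \cite{Crane}.
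Both send every graph to an Erd\H{o}s--R\'enyi graph with parameter $1/2$.
They therefore define the same point of $\cV_2$ and, applied at unit rate, the same process.
\end{example}

\begin{example}[Infinite vertex measure]\label{x:infinite}
Again let $k=2$ and $S=\{0,1\}$.
Take $\Upsilon_0=0$ and $\Upsilon_2=0$, and let $\Upsilon_1$ be the image of $u^{-3/2}du$ on $(0,1)$ under
\[u\mapsto\begin{pmatrix}1-u&u\\u&1-u\end{pmatrix}.\]
Condition \eqref{e:levy} holds, so this defines an exchangeable Feller process.
An intensity $\Omega_\Upsilon+\mathbf v\Omega_\Sigma+\mathbf e_0\epsilon_0+\mathbf e_1\epsilon_1$ as in \cite[Theorem 3.4]{Crane} gives rates of the form \eqref{e:decomp} whose vertex measure is $\mathbf v\Sigma$ off the identity, and hence finite.
Our $\Upsilon_1$ is infinite.
By Theorem \ref{t:finite}, no intensity of that form generates this process.
\end{example}

\begin{example}[Regularity cannot be omitted]\label{x:coalescing}
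Let $S$ be a circle in $\R^2$, and let the weights perform Brownian motions that are independent until they meet and then coalesce; compare \cite{LJR}.
This process is exchangeable.
It is Feller because particles started close together coalesce quickly with high probability.

Suppose that it solved \eqref{e:sde} for some system of coefficients.
Its paths are continuous, so the last term of \eqref{e:sde} vanishes.
For disjoint edges $e,e'$ with different initial weights, we would have
\[d\langle\Gamma^e,\Gamma^{e'}\rangle_t=C_0(\Gamma^e_t,\Gamma^{e'}_t)\,dt.\]
The bracket vanishes before the two weights meet.
The expected occupation measure of the pair up to that time is equivalent to Lebesgue measure on $S\times S$, so $C_0=0$ almost everywhere.
Integrating its trace over $A\times A$ gives $\int_A\sigma_0=0$ for every Borel $A\subseteq S$, and so $\sigma_0=0$ almost everywhere.
Since $\Gamma^e_t$ has a density for $t>0$, the bracket then vanishes at all times.
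This is false once the weights have coalesced.
\end{example}

\section{Concluding remarks}\label{s:concluding}

Theorem \ref{t:main} shows that a regular process determines its characteristics.
We have shown that the characteristics determine the process when $S$ is finite, and when the equation of one edge is pathwise unique.
We do not claim this for all regular processes.

Our results concern undirected hypergraphs of one arity.
The decomposition in \cite{CTmarkov} also allows directed relations and mixed arities, with finitely many values.
With continuous weights on both vertices and edges, a single vertex weight would enter the kernels of many edges.
The formulas would no longer be linear in the kernel attached to each weight, so Lemma \ref{l:extend} would need a replacement.
We leave that case open.

\end{document}
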